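\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\hor}{h_{\mathrm{or}}}
\newcommand{\hcp}{h_{\mathrm{cp}}}

\title{On Cherry-picking and Hybridization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phylogenetic networks explain conflicting gene trees by reticulation events, and one would like to use as few of these as possible.
Many methods search only among cherry-picking networks, or orchard networks, which are the trees with added horizontal transfer arcs.
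In this paper, we determine what this restriction costs.
We show that for every network with $r$ reticulations, there is an orchard network with just one extra leaf and $O(r\alpha(r))$ reticulations that displays all of its trees, where $\alpha$ is the inverse Ackermann function.
Without the extra leaf, essentially one obstruction appears.
If a set of trees has hybridization number $h$, and $\tau$ pairs of leaves are needed to include a cherry of every tree, then a best orchard network has between $\max\{h,\tau-1\}$ and $\tau+O(h\alpha(h))$ reticulations.
Lastly, we show that a shortest cherry-picking sequence that reduces the trees can give $k^{3-o(1)}$ reticulations when a best orchard network has $k$, and that the exponent $3$ is optimal.
This answers a question of Janssen and Murakami.
\end{abstract}

\section{Introduction}\label{sec:intro}

Different genes of the same species often have different evolutionary trees, for instance because of hybridization or horizontal gene transfer.
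A phylogenetic network explains such trees if it displays each of them.
This gives the problem {\sc Hybridization}: for a set $\T$ of trees, find the least number $h(\T)$ of reticulations in a network that displays $\T$.
The problem is NP-hard already for two trees \citep{BS07}.

For many trees, a leading approach is \emph{cherry picking}.
One looks for a short sequence of pairs of leaves that reduces every input tree to a single leaf, and one reads a network off this sequence.
\citet{LS19} showed that a restricted type of sequence finds a best tree-child network, which led to a fixed-parameter algorithm \citep{IJJMZ22}.
Unrestricted sequences are the basis of heuristics for large inputs \citep{BIJS23}.
The networks that arise from such sequences were introduced as \emph{cherry-picking networks} by \citet{JM21}, and as \emph{orchard networks} by \citet{ESS19}.
They are also natural biologically, as they are exactly the trees with added transfer arcs between coexisting lineages \citep{IJJM22}.

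This approach restricts the search twice.
It considers only orchard networks, and among those it finds only the ones that come from a sequence that reduces the trees.
We write $\hor(\T)$ and $\hcp(\T)$ for the optimum after the first and the second restriction, so that $h\le\hor\le\hcp$.
\citet{JM21} close their paper by asking whether $\hcp=\hor$ for every set of trees, and what a shortest sequence says about {\sc Hybridization}.
They also propose to reach general networks by attaching leaves.

Later work has mostly measured how far a \emph{fixed} network is from being orchard.
It is NP-hard to find the fewest leaves to attach \citep{IJJM23} or the fewest arcs to delete \citep{LLL26}; see also \citet{IJJLM26}.
For tree-child networks, the loss is known to be large.
They need $\Theta(n^3)$ reticulations to display all trees on $n$ leaves \citep{BZ24}, whereas $O(n\log n)$ suffice for general networks \citep{BS18}.
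We are not aware of comparable bounds for orchard networks or for unrestricted sequences.

We show that the first restriction is almost free.
Any network, however tangled, can be replaced by an orchard network with \emph{one} extra leaf that displays all its trees, and the number of reticulations grows by at most an inverse Ackermann factor (Theorem~\ref{thm:one}).
The extra leaf can be read as an extinct or unsampled lineage that takes part in transfers, as in \citet{STLD13}.
Without it, the only further cost is that of picking the very first cherry of each tree (Theorem~\ref{thm:none}).
The second restriction, in contrast, can cube the number of reticulations, and it can do no worse (Theorems~\ref{thm:lower} and~\ref{thm:upper}).
Table~\ref{tab:results} collects these results.

\begin{table}[h]
\caption{Main results. Here $n$ is the number of leaves, $r$ is the number of reticulations, and $\tau$ is the least number of pairs of leaves that include a cherry of every input tree.}
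\label{tab:results}
\def\arraystretch{1.4}
\centering
\begin{tabular}{|c||c|c|}
\hline
\textbf{Result} & \textbf{Input} & \textbf{Reticulations}\\ \hline\hline
Theorem~\ref{thm:one} & Trees of any network & $O(r\,\alpha(\lceil r/n\rceil))$, orchard with one extra leaf\\ \hline
Theorem~\ref{thm:none} & Any set of trees & $\max\{h,\tau-1\}\le\hor\le\tau+O(h\,\alpha(h))$\\ \hline
Corollary~\ref{cor:square} & All trees on $n$ leaves & $h=O(n\log n)$ and $\hor=(\frac12+o(1))n^2$\\ \hline
Theorem~\ref{thm:lower} & A particular set of trees & $\hor=O(n\log n\cdot\alpha(n))$ and $\hcp=\Omega(n^3)$\\ \hline
Theorem~\ref{thm:upper} & Any set of trees & $\hcp=O(h^3)$\\ \hline
\end{tabular}
\end{table}

Our proofs treat a network as a program that moves subtrees between registers.
A general network may use as many registers as it likes, but an orchard network has only one for each leaf.
The task is thus to save memory without losing time, and we use several ideas from computer science for it.
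Borrowing occupied registers and restoring them afterwards comes from catalytic computation \citep{BCKLS14}.
Sending data ahead in pages resembles time-forward processing in external memory \citep{CGGTVV95}.
We also use concentrators, permutation networks and sparse shortcuts for a path, which are credited where they appear.

\paragraph{Structure of the paper}
In Section~\ref{sec:prelim}, we give the definitions and translate orchard networks into programs.
In Section~\ref{sec:programs}, we prove three lemmas on saving registers.
In Section~\ref{sec:orchard}, we combine them to compare orchard networks with general networks.
In Section~\ref{sec:reduction}, we compare sequences that reduce the trees with networks that display them.
We end with open problems in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
A \emph{network} on a set $X$ is a directed acyclic multigraph with one \emph{root} (indegree 0, outdegree 1) and with \emph{leaves} (indegree 1, outdegree 0) labelled bijectively by $X$.
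Every other node is a \emph{tree node} (indegree 1, outdegree 2) or a \emph{reticulation} (indegree 2, outdegree 1).
A \emph{tree} is a network without reticulations.
\end{definition}

So all networks and trees in this paper are binary.
A network with $n$ leaves and $r$ reticulations has $n+r-1$ tree nodes.
It \emph{displays} a tree $T$ on a subset of its leaves if some subgraph, called an \emph{embedding}, is a subdivision of $T$.
Equivalently, $T$ arises by keeping one incoming edge of each reticulation and restricting to the leaves of $T$.
We write $T|Y$ for the restriction of $T$ to a set $Y$ of leaves.
A \emph{cherry} is a pair of leaves with a common parent.

Throughout, $\T$ is a nonempty set of trees on a common set $X$ of $n\ge2$ leaves.
We write $\alpha$ for the inverse Ackermann function, normalized to be at least 1.
It is nondecreasing, and $\alpha(cx)=O(\alpha(x))$ for each constant $c$.
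All implied constants are absolute.

\subsection{Cherry-picking sequences}

\begin{definition}
A \emph{cherry-picking sequence (CPS)} is a sequence $S=(a_1,b_1),\dots,(a_L,b_L)$ of pairs with $a_i\neq b_i$, in which each $b_i$ equals $b_L$ or equals $a_j$ for some $j>i$.
A pair $(a_i,b_i)$ is \emph{final} if $a_i$ occurs in no later pair.
\end{definition}

Let $R$ be the set of elements that occur in $S$.
Each element other than $b_L$ is the first coordinate of exactly one final pair.
We construct a network $N(S)$ on $R$ from the single leaf $b_L$, by doing the following for $i=L,\dots,1$.
Subdivide the edge into $b_i$ with a tree node $q_i$.
If the $i$th pair is final, add the leaf $a_i$ as a child of $q_i$.
Otherwise, subdivide the edge into $a_i$ with a reticulation, and make this reticulation a child of $q_i$.
The network $N(S)$ has $L-|R|+1$ reticulations.
The networks of this form are the (binary) \emph{orchard networks} \citep{JM21}.

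To \emph{pick} a pair $(a,b)$ in a tree, we delete $a$ and suppress its parent if $\{a,b\}$ is a cherry, and we do nothing otherwise.
A CPS \emph{reduces} a tree if picking its pairs in order leaves a single leaf.

\begin{definition}
We let $h(\T)$ be the least number of reticulations in a network on $X$ that displays all trees in $\T$, and $\hor(\T)$ the least number in such an orchard network.
We let $\hcp(\T)$ be the least value of $|S|-n+1$ over all CPSs $S$ on $X$ that reduce all trees in $\T$.
Lastly, $\tau(\T)$ is the least size of a set of pairs of leaves that contains a cherry of every tree in $\T$.
\end{definition}

\subsection{Programs}

\begin{definition}
Let $R$ be a set of \emph{registers}, each of which is empty or holds one tree.
A \emph{move} is a pair $(a,b)$ of distinct registers.
Executing it does nothing if $a$ is empty, and otherwise transfers the tree in $a$ to $b$.
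If $b$ already holds a tree, the two trees are joined under a new tree node.
We call this a \emph{merge}, with the tree from $a$ as its \emph{source}.

A \emph{program} is a sequence of moves, with a designated \emph{output} register.
A \emph{run} executes some of the moves, in order, and skips the others.
Let $X\subseteq R$, and start with the leaf $x$ in register $x$ for each $x\in X$ and with all other registers empty.
The program \emph{builds} a tree $T$ on $X$ if some run ends with $T$ in the output register.
The \emph{weight} of a program with $L$ moves is $L-|X|+1$.
\end{definition}

We regard a CPS as a program with output $b_L$.
For example, $(1,2),(3,1),(4,1),(1,2)$ builds the tree with cherries $\{1,2\}$ and $\{3,4\}$, by assembling the second cherry in the vacated register~$1$.
It does not reduce this tree.
The next lemma is a form of the description of orchard networks by horizontal arcs \citep{IJJM22}.

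\begin{lemma}\label{lem:translate}
Let $X\subseteq R$.
\begin{enumerate}
\item If $S$ is a CPS on $R$, then $N(S)$ displays a tree on $X$ if and only if $S$ builds it.
\item If a program on $R$ of weight $k$ builds all trees in $\T$, then some orchard network on $R$ with at most $k$ reticulations displays all trees in $\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The nodes that are inserted above a leaf $a$ form a path, which we call the track of $a$.
Going up, one can cross from the track of $a_i$ to the node $q_i$ on the track of $b_i$, and one must do so if the $i$th pair is final.
Choosing an incoming edge at each reticulation thus amounts to choosing which non-final moves to execute.
After $i$ moves, register $a$ holds the subtree on leaves of $X$ that has arrived at that height of the track of $a$.
A run that builds a tree may be assumed to execute all final moves, since a skipped final move must have had an empty first register.
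This proves the first claim.

For the second claim, scan the program backwards, with only the output register \emph{live} at first.
Keep a move $(a,b)$ if $b$ is live, and then declare $a$ live.
A tree that is transferred by a discarded move never reaches the output, so the kept moves still build all trees in $\T$.
They form a CPS on a set that contains $X$, so its network has at most $k$ reticulations.
Any missing elements of $R$ can be attached as leaves to the root edge.
\end{proof}

If a CPS reduces $T$, then it builds $T$.
Indeed, we execute the pairs that change the tree, and then follow later pairs to the output.
Hence $h\le\hor\le\hcp$.

\section{Properties of programs}\label{sec:programs}

We first turn an arbitrary network into a program with additional registers.
We then develop the tools that remove these registers.
Note that a run never looks inside a tree, so we may substitute trees for the leaves it starts with.

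\subsection{The program of a network}\label{sec:programofnetwork}

Let $N$ be a network on $X$ with $n$ leaves and $r$ reticulations.
A node is \emph{anchored} if it is a leaf, or a tree node with an anchored child.
Let each anchored tree node \emph{select} one anchored child.
This partitions the anchored nodes into paths $P_x$, one ending in each leaf $x$.
Let $t_x$ be the top node of $P_x$.
A leaf $x$ is \emph{loose} if the parent of $t_x$ is a reticulation or the root.
A tree node is \emph{sure} if both its children are anchored.

There are at most $r+1$ loose leaves.
The other leaves $x$ correspond bijectively to the sure nodes, by taking the parent of $t_x$.
Hence there are at least $n-r-1$ sure nodes, and
\begin{equation}\label{eq:unsure}
\text{at most $2r$ tree nodes are not sure.}
\end{equation}

We define a program $\Pi_N$ by visiting the nodes of $N$, children before parents, and assigning a register to each edge.
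The edge into a leaf $x$ gets register $x$.
At a tree node whose outgoing edges have registers $a$ and $b$, we append the move $(a,b)$ and give register $b$ to the incoming edge.
If the node is anchored, we let $b$ belong to the selected child.
At a reticulation whose outgoing edge has register $a$, we take a new register $g$, append the move $(a,g)$, and give $a$ and $g$ to the two incoming edges.
The output is the register of the root edge.
Let $G$ be the set of the $r$ new registers.

\begin{lemma}\label{lem:network}
The program $\Pi_N$ has $n+2r-1$ moves.
For every tree $T$ on $X$ displayed by $N$ and every nonempty $Y\subseteq X$, it builds $T|Y$ when started with the leaves in $Y$.
\end{lemma}
\begin{proof}
There is one move for each tree node and each reticulation.
Fix an embedding of $T$ that includes the root.
Execute every move at a tree node, and execute the move at a reticulation if the embedding uses the edge with the new register.
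Then each leaf follows its path in the embedding.
\end{proof}

We call the move at a sure node a \emph{sure move}.
It has the form $(x,y)$, where the node lies on $P_y$ and is the parent of $t_x$.
Neither $x$ nor $y$ is the first register of an earlier move, and $x$ does not occur in a later move.
So in every run that builds a tree on $X$, the register $x$ is occupied until this move, and this move is a merge.

\subsection{Why registers need not be empty: borrowing}

If a register $z$ is empty, then the moves $(a,z),(b,a),(z,b)$ exchange the contents of $a$ and $b$, and leave $z$ empty.
We call these three moves a \emph{swap}.
In any run, each resulting tree contains exactly one initial tree that was never part of the source of a merge.
We call this its \emph{carrier}.

\begin{lemma}\label{lem:borrow}
For every program $\Pi$ with $L$ moves on a set $R$, and every $z\notin R$, there is a program $\Pi^\flat$ with $7L$ moves on $R\cup\{z\}$ with the following property.
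Place trees in some registers of $R$, and call some of these trees \emph{active}.
Take any run of $\Pi$ on the active trees alone, as if the other registers were empty.
Then some run of $\Pi^\flat$ on all the trees performs the same merges.
It ends with each resulting tree in the initial register of its carrier, with each inactive tree in its initial register, and with $z$ empty.
\end{lemma}
\begin{proof}
Replace each move $(a,b)$ of $\Pi$ by a swap of $a$ and $b$ followed by the move $(a,b)$.
Then append the same swaps in reverse order.

Whenever the given run transfers an active tree from $a$ to $b$, we execute the move $(a,b)$ if $b$ holds an active tree, and the swap otherwise.
The active trees then behave as in the given run.
In the appended part, we execute exactly the swaps that were executed before.

Imagine a box in each register of $R$, which holds its contents.
A swap exchanges two boxes.
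A merge empties the box of its source into another box with an active tree.
So each inactive tree stays in its box, and each resulting tree lies in the box of its carrier.
The appended part returns every box to its initial register.
\end{proof}

\subsection{Sweeping}

To borrow registers, we must first move the active trees out of the way.
A run is \emph{merge-free} if it performs no merges.
The \emph{mirror} of a program is obtained by reversing the order of the moves and reversing each move.
It can undo any merge-free run.

\begin{lemma}\label{lem:sweep}
Let $0<\varepsilon\le1/10$, and let $q\ge20/\varepsilon^2$ be an integer.
For every $s\geq 1$, there is a program with at most $7s$ moves on $s$ registers, and a set $A$ of $\lceil\varepsilon s\rceil$ of these registers, such that any placement of at most $s/q$ trees can be brought into $A$ by a merge-free run.
\end{lemma}
\begin{proof}
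Put $u=\lceil\varepsilon s\rceil$.
We need a bipartite graph with $s$ left nodes, $u$ right nodes and at most $3s$ edges, in which any set of at most $s/q$ left nodes can be matched to right nodes.
This is a concentrator in the sense of \citet{Pin73}, and the usual argument gives one.
Let each left node choose three right nodes independently and uniformly.
Hall's condition fails for some such set with probability at most
\[
\sum_{1\le k\le s/q}\binom sk\binom uk\Big(\frac ku\Big)^{3k}
\le\sum_{1\le k\le s/q}\Big(\frac{e^2sk}{u^2}\Big)^k
\le\sum_{k\ge1}\Big(\frac{e^2}{20}\Big)^k<1 .
\]

We now use induction on $s$.
If $s<q$, there are no trees, and the empty program suffices.
Otherwise, form $s'=\lfloor s/2\rfloor$ disjoint pairs of registers, with a move from the first to the second register of each pair.
Execute such a move when its second register is empty.
If there are $k\le s/q$ trees, at most $\lfloor k/2\rfloor$ remain in first registers.
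The integer $q\lfloor k/2\rfloor$ is at most $s/2$, so $\lfloor k/2\rfloor\le s'/q$.

Apply the induction hypothesis to the $s'$ first registers.
This empties a fixed set of $s'-\lceil\varepsilon s'\rceil$ registers.
As $s\ge q\ge2000$, this number is at least $u$, and we choose $A$ inside this set.
Finally, take the bipartite graph with $A$ on the right and the other registers on the left, discarding surplus left nodes, and add a move for each edge.
A matching brings all trees into $A$.
The number of moves is at most $s/2+7s'+3s\le7s$.
\end{proof}

\subsection{Narrowing}

We now show that a program needs only a constant number of registers per input, at almost no cost in length.
We use three classical constructions.

\begin{enumerate}
\item[(F1)] For every $k$, there is a \emph{superconcentrator}: an acyclic digraph with $O(k)$ nodes and edges, with $k$ input nodes (sources) and $k$ output nodes (sinks), in which any set of inputs can be joined to any equally large set of outputs by node-disjoint paths \citep{Val76,Pip77}.
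\item[(F2)] For every power of two $k$, there is a sequence of $O(k\log k)$ transpositions of $k$ positions such that every permutation is the product of a subsequence \citep{Ben64,Wak68}.
\item[(F3)] For every $\rho$, there is a set of $O(\rho)$ pairs $i<j$ in $\{0,\dots,\rho-1\}$, called \emph{shortcuts}, such that any two of these numbers are joined by an increasing path of $O(\alpha(\rho))$ shortcuts \citep{Yao82,AS87}; see also \citet{Ras10}.
\end{enumerate}

We use a superconcentrator as a program, with a register for each node and a move for each edge, in topological order.
If its inner registers are empty, it can bring the trees on its inputs to any equally large set of empty outputs, without merges.
We cannot prescribe which tree goes to which output, but the mirror can later bring each tree back along its own path.

\begin{lemma}\label{lem:narrow}
There is a constant $c_0\geq5$ with the following property.
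Let $\Pi$ be a program with $s\geq1$ moves, and let $A$ be a set of $a\ge1$ of its registers.
Then there is a program $\Pi'$ with $O((s+a)\,\alpha(\lceil s/a\rceil))$ moves, on at most $c_0a$ registers including $A$, that simulates $\Pi$ as follows.
Whenever all trees start in $A$ and some run of $\Pi$ merges them into a single tree, some run of $\Pi'$ merges them into the same tree.
\end{lemma}
\begin{proof}
There are at most $a$ trees at any time.
We follow the given run up to its last merge, so until then no tree lies in a register that is never used again.
Cut $\Pi$ into $\rho=\lceil s/a\rceil$ consecutive \emph{windows} $W_1,\dots,W_\rho$ of at most $a$ moves each.
Each window uses at most $2a$ registers.
Add a window $W_0$ without moves, which is deemed to use the registers in $A$.

\medskip\noindent\textbf{Wires and pages.}
For each register and each two successive windows $W_i,W_j$ that use it, we introduce a \emph{wire} from $W_i$ to $W_j$.
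There are at most $2a\rho$ wires, and each carries at most one tree.
Place a \emph{hub} $H_i$ between $W_i$ and $W_{i+1}$.
Route a wire from $W_i$ to $H_i$, then by $O(\alpha(\rho))$ shortcuts from (F3) to $H_{j-1}$, and then to $W_j$.
There are $O(\rho)$ links of these three kinds.
For each link, split the wires that use it into \emph{pages} of at most $a$ wires, using as few pages as possible.
The total number of pages is
\begin{equation}\label{eq:pages}
O(\rho)+\frac{2a\rho\cdot O(\alpha(\rho))}{a}=O(\rho\,\alpha(\rho)).
\end{equation}
All of this depends only on $\Pi$ and $A$.
The program $\Pi'$ handles $W_0,H_0,W_1,H_1,\dots$ in order.
Each of these reads its incoming pages and then writes its outgoing pages.

\medskip\noindent\textbf{Writing and reading.}
We use a \emph{buffer} and a \emph{store}, of $a$ registers each.
The wires of each page are assigned to distinct registers of the buffer.
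To write a page, we send its trees from the buffer to empty registers of the store through a superconcentrator.
There is room, because there are at most $a$ trees in total.
The trees stay there until the page is read.
To read it, we send them back along the same paths through the mirror, so each tree returns to the buffer register of its wire.
Both operations have $O(a)$ moves.

\medskip\noindent\textbf{Windows.}
A window reads its incoming pages one by one, and moves their trees to $2a$ registers that stand in for the registers it uses.
(For $W_0$, the trees are already in $A$.)
It then performs its own moves, and passes the trees through the buffer to its outgoing pages.
This takes $O(a)$ moves, plus $O(a)$ moves per page.

\medskip\noindent\textbf{Hubs.}
Consider a hub with $p\ge1$ pages, incoming and outgoing together.
It must take each tree from the position of its wire in an incoming page to the position of the same wire in an outgoing page.
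We show how to do this with $O(pa)$ moves and $O(a)$ registers.

A \emph{group} consists of the wires that have the same incoming page and the same outgoing page.
There are at most $p^2$ groups.
Put $b=\max\{1,\lfloor a/p^2\rfloor\}$, and let $k$ be the least power of two with $k\ge2a/b$.
Then $kb\le4a$ and $k\le8p^2$.
Give a group of $g$ wires $\lceil g/b\rceil$ \emph{blocks} of $b$ registers each.
The blocks of a single page have at most $a$ registers if $b=1$, and at most $a+pb\le2a$ registers otherwise.
So they fit into a row of $k$ blocks, which we reuse for all pages.
We also set aside $k$ \emph{slots} of $b$ registers each.

First, we read the incoming pages one by one.
For each group of the page, a superconcentrator of size $O(g)$ packs its trees into the first registers of its blocks.
Each group then has at most one partly filled block, and there are none if $b=1$.
Since $p^2\le a/b$ when $b>1$, the incoming pages together produce at most $2a/b\le k$ nonempty blocks.
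We move the nonempty blocks of the current page to empty slots, using $b$ parallel copies of a superconcentrator with $k$ inputs and the same paths in every copy.
This keeps the order inside each block, and it takes $O(a)$ moves per page.

Second, we permute the slots, using $b$ parallel copies of (F2) and one spare register for swaps.
This takes $O(bk\log k)=O(a\log(2p))$ moves.
We specify the permutation below.

Third, we write the outgoing pages one by one.
For each page, $b$ parallel copies of a superconcentrator move its nonempty blocks from the slots to the row.
The mirrors of the packing programs then return each tree to its own wire, and we write the page.

It remains to make every block arrive at its own position in the row.
Reserve disjoint sets of slots for the outgoing pages, with one slot for each nonempty block.
For each page, choose node-disjoint paths from its reserved slots to the row positions of its nonempty blocks.
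In the second step, put each block in the slot whose path leads to its position.

\medskip
All auxiliary registers other than the store are empty after use and can be reused, so $O(a)$ registers suffice.
Each page belongs to at most two hubs.
By~\eqref{eq:pages}, the total number of moves is $O(a\rho\,\alpha(\rho))$, as claimed.
\end{proof}

\section{Orchard networks and hybridization}\label{sec:orchard}

\subsection{One extra leaf is enough}

Throughout this subsection, $N$ is a network on $X$ with $n$ leaves and $r\geq1$ reticulations, and $z\notin X$.
We treat networks with many leaves and with few leaves separately.

\begin{lemma}\label{lem:many}
If $n\ge9r$, then some program on $X\cup\{z\}$ of weight at most $34r$ builds every tree on $X$ that $N$ displays.
\end{lemma}
\begin{proof}
The program $\Pi_N$ has at least $n-r-1\ge r$ sure moves, and by~\eqref{eq:unsure} it has at most $3r$ other moves.
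Write $\Pi_N=\Pi_1\Pi_2$, where $\Pi_1$ ends with the $r$th sure move.
Then $\Pi_1$ has at most $4r$ moves, so there is a set $U\subseteq X$ of $r$ registers that it does not use.
Let $Z\subseteq X$ be the set of first registers of the sure moves in $\Pi_1$.
Then $|Z|=r$, and $\Pi_2$ does not use $Z$.

Our program has three parts.
The first is $\Pi_1^\flat$ from Lemma~\ref{lem:borrow}, after renaming the registers in $G$ to those in $U$.
The second is $\Pi_1$, after deleting all moves that involve $Z$ and renaming $G$ to $Z$.
The third is $\Pi_2$, with $G$ renamed to $Z$ in the same way, also in the output.
There are at most $28r+4r+(n+2r-1)$ moves, which gives the stated weight.

Fix a run of $\Pi_N$ that builds a displayed tree $T$.
In the first part, we declare the leaves in $U$ inactive and perform all merges of $\Pi_1$.
Each resulting tree ends in the register of its carrier.
Every leaf in $Z$ was part of the source of a merge, so the registers in $Z$ are now empty.

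In the second part, each tree makes the transfers that its carrier made in the fixed run of $\Pi_1$.
These transfers were into empty registers.
None of them involved $Z$, because a register in $Z$ is occupied until its sure move, which is a merge, and is never used afterwards.
Two carriers never shared a register, so no merges occur.
We have now reached the state of the fixed run after $\Pi_1$, with $G$ renamed to $Z$.
The third part completes this run.
\end{proof}

\begin{lemma}\label{lem:few}
If $n<9r$, then some program on $X\cup\{z\}$ with $O(r\,\alpha(\lceil r/n\rceil))$ moves builds every tree on $X$ that $N$ displays.
\end{lemma}
\begin{proof}
Let $\varepsilon=1/(2c_0)$ and $q=\lceil20/\varepsilon^2\rceil$.
If $n<4q$, then $n$ copies of the list of all moves on $X$ form a program of constant length that builds every tree.
So assume that $m=\lfloor n/q\rfloor$ is at least $4$.

Let $\Sigma$ and $A$ be the program and the set from Lemma~\ref{lem:sweep}, on the registers $X$.
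Apply Lemma~\ref{lem:narrow} to the set $A$ and the program that consists of the mirror of $\Sigma$ followed by $\Pi_N$.
That program has at most $8n+2r=O(r)$ moves, and $|A|=\Theta(n)$.
So we obtain a program $\Pi'$ with $O(r\,\alpha(\lceil r/n\rceil))$ moves on at most $c_0\lceil\varepsilon n\rceil\le n$ registers.
We rename its registers outside $A$ to distinct registers in $X\setminus A$, and we put $\Gamma=\Sigma\,\Pi'$.

The program $\Gamma$ uses only registers in $X$.
Let $T$ be a displayed tree, and start with only the leaves of a nonempty set $Y$ with $|Y|\le m$.
Then $\Sigma$ can bring them into $A$.
From there, the mirror of $\Sigma$ could bring them back, and $\Pi_N$ could merge them into $T|Y$ by Lemma~\ref{lem:network}.
Hence $\Pi'$ can merge them into $T|Y$, and so can $\Gamma$.

Our program consists of $8q+1$ copies of $\Gamma^\flat$, followed by a move from every other register in $X$ to a fixed output in $X$.
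Between the copies, we maintain that the registers hold pendant subtrees of $T$ whose leaf sets partition $X$, each in the register of one of its own leaves.
Let $X'$ be the set of occupied registers.
If $|X'|\le m$, put $Y=X'$.
Otherwise, take a lowest node of $T|X'$ with more than $m$ leaves below it, and let $Y$ be the leaf set of its larger child, so that $m/2<|Y|\le m$.

Declare the trees in the registers $Y$ active.
By Lemma~\ref{lem:borrow}, one copy of $\Gamma^\flat$ merges them according to $T|Y$, leaves the result in a register of $Y$, and restores all other trees.
The result is again a pendant subtree of $T$.
Each copy that starts with $|X'|>m$ lowers $|X'|$ by more than $m/2-1\ge m/4$.
So at most $4n/m+1\le8q+1$ copies are needed to assemble $T$, which we then move to the output.
\end{proof}

\begin{theorem}\label{thm:one}
Let $N$ be a network on $X$ with $n$ leaves and $r$ reticulations, and let $z\notin X$.
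Then there is an orchard network on $X\cup\{z\}$ with $O(r\,\alpha(\lceil r/n\rceil))$ reticulations that displays every tree displayed by $N$.
\end{theorem}
\begin{proof}
Every tree displayed by $N$ is a restriction of a displayed tree on all of $X$.
For those trees, use $\Pi_N$ if $r=0$ and Lemma~\ref{lem:many} or~\ref{lem:few} otherwise, and then apply Lemma~\ref{lem:translate}.
\end{proof}

In particular, only a constant factor is lost when $r=O(n)$.

\subsection{Without the extra leaf}

If all registers are occupied, the first executed move must create a cherry.
That move leaves an empty register, which can take over the role of $z$.
We first show that few leaves can be involved in this first move.

\begin{lemma}\label{lem:cherries}
Let $N$ be a network on $X$ with $r$ reticulations and without a cherry.
Then at most $5r$ leaves lie in a cherry of some tree on $X$ that $N$ displays.
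\end{lemma}
\begin{proof}
Let $x$ be such a leaf, with parent $u$.
At most $r$ leaves have a reticulation as parent.
By~\eqref{eq:unsure}, at most $2r$ leaves have a parent that is a tree node and not sure.
So suppose that $u$ is sure.
Its other child $v$ is anchored and is not a leaf, so $v$ is a tree node.
If $v$ were sure, then every embedding would have at least two leaves below $v$, and $x$ would not be in a cherry.
So $v$ is not sure.
As $v$ determines $x$, this accounts for at most $2r$ further leaves.
\end{proof}

\begin{theorem}\label{thm:none}
For every set $\T$ of trees, with $h=h(\T)$ and $\tau=\tau(\T)$, we have
\[
\max\{h,\ \tau-1\}\ \le\ \hor(\T)\ \le\ \tau+O(h\,\alpha(h)).
\]
\end{theorem}
\begin{proof}
Let $N(S)$ be an orchard network on $X$ with $k=\hor(\T)$ reticulations that displays $\T$.
Exactly $k$ pairs of $S$ are not final, so one of the first $k+1$ pairs is final.
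A run that builds a tree in $\T$ must therefore execute one of the first $k+1$ moves.
The first move that it executes merges two single leaves, and these form a cherry of the tree.
Hence $\tau\le k+1$, which proves the lower bound.

For the upper bound, we may assume that $h\ge1$, since a tree is orchard.
Let $N$ be a network with $h$ reticulations that displays $\T$, and let $C$ be a set of $\tau$ pairs that contains a cherry of every tree.
Fix $z\in X$, and order each pair in $C$ so that $z$ is not its first coordinate.
Let $Q$ be the set of first coordinates.
If $N$ has a cherry, then $\tau=1$.
Otherwise Lemma~\ref{lem:cherries} applies, since each pair in $C$ is a cherry of some tree in $\T$.
In both cases, $1\le|Q|\le5h$.

We make a network $N'$ on $X\setminus\{z\}$ with $h+|Q|$ reticulations.
For each $x\in Q$, subdivide the edge into $x$ with a new node.
Replace the leaf $z$ by a binary tree whose $|Q|$ lowest edges end in these new nodes.
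For $T\in\T$ and $x\in Q$, let $T_x$ be obtained from $T$ by deleting $x$ and then renaming $z$ to $x$.
Then $N'$ displays $T_x$, using the new incoming edge above $x$ and the old ones elsewhere.

Our program consists of the moves in $C$, then the moves $(z,x)$ for $x\in Q$, and then the program for $N'$ from Lemma~\ref{lem:many} or~\ref{lem:few}, with $z$ as its extra register.
To build $T$, execute one move $(x,y)\in C$ that is a cherry of $T$, and then execute $(z,x)$.
Now $z$ is empty, and the last part can merge the $n-1$ remaining trees according to $T_x$.
The result is $T$.
The weight is at most $\tau+|Q|+O(h\,\alpha(h))$, and Lemma~\ref{lem:translate} finishes the proof.
\end{proof}

For example, $\hor=O(h\,\alpha(h))$ if the trees share a cherry, or if there are $O(h)$ trees.
The term $\tau$ can, however, dominate.

\begin{corollary}\label{cor:square}
We always have $\hor=O(h^2)$.
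For the set of all trees on $n$ leaves, we have $h=O(n\log n)$ and $\hor=\binom n2+O(n\log n\cdot\alpha(n))$.
\end{corollary}
\begin{proof}
For $h\geq1$, Lemma~\ref{lem:cherries} gives $\tau\le\binom{5h}{2}$.
\citet{BS18} construct a network with $O(n\log n)$ reticulations that displays all trees on $n$ leaves.
For this set, $\tau=\binom n2$, as every pair is the only cherry of some tree.
Now apply Theorem~\ref{thm:none}.
\end{proof}

So the extra leaf in Theorem~\ref{thm:one} cannot be omitted.

\section{Reduction and display}\label{sec:reduction}

The programs above often move a subtree into a register that belongs to none of its leaves.
This never happens when a CPS reduces a tree.
In this section, we determine how much that matters.

\subsection{Reduction can cube the number of reticulations}

A \emph{caterpillar} is a tree that is obtained from an ordering $y_1,\dots,y_m$ of its leaves by joining $y_1$ to $y_2$, joining the result to $y_3$, and so on.
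Its only cherry is $\{y_1,y_2\}$.
The next lemma extends the cubic lower bound of \citet{BZ24} from tree-child sequences to all sequences.
The difficulty is that the sequence may now choose freely which leaf of each cherry survives.

\begin{lemma}\label{lem:caterpillar}
A sequence of pairs that reduces every caterpillar on a set $Y$ of $m\ge2$ leaves has length at least $\lfloor m/2\rfloor\, m^2/32$.
\end{lemma}
\begin{proof}
Let the sequence be $S_1,\dots,S_L$, and put $J=\lfloor m/2\rfloor$.
For $0\le t\le L$, we define sets $A_j(t)\subseteq Y$, starting with $A_0(t)=Y$.
A leaf $x\neq v$ is a \emph{$j$-partner of $v$ after $t$} if there is a \emph{witness} $t'>t$ such that $S_{t'}\in\{(v,x),(x,v)\}$ and the second coordinate of $S_{t'}$ lies in $A_j(t')$.
We put $v$ in $A_{j+1}(t)$ if it has at least $m/2$ such partners.
The sets $A_j(t)$ shrink as $t$ grows and, by induction on $j$, as $j$ grows.
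Moreover, $A_j(L)$ is empty for $j\ge1$.

We claim that $A_J(0)=Y$.
Suppose that $v_0\notin A_J(0)$, and put $t_0=0$.
We choose the ordering of a caterpillar step by step, starting with $v_0$.
Assume that we have chosen $i+1$ leaves, where $i<J$, and that the pairs up to position $t_i$ reduce them to one leaf $v_i\notin A_{J-i}(t_i)$.
More than $m/2-1\ge i$ leaves other than $v_i$ are not $(J-i-1)$-partners of $v_i$ after $t_i$.
So one of them, $x$, has not been chosen yet, and we take it next.
The only cherry is now $\{v_i,x\}$, so it must occur in the sequence, say first at position $t_{i+1}>t_i$.
The surviving leaf $v_{i+1}$ is the second coordinate of that pair, and so $v_{i+1}\notin A_{J-i-1}(t_{i+1})$.
After $J$ steps, we get $v_J\notin A_0(t_J)=Y$, a contradiction.

Say that a position $t$ has \emph{level} $j$ if the second coordinate of $S_t$ lies in $A_j(t)\setminus A_{j+1}(t)$.
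A position has at most one level.
It suffices to show that, for each $0\le j<J$, at least $m^2/32$ positions have level $j$.

Let $t^*$ be the largest $t$ with $|A_{j+1}(t)|\ge m/4$, which exists by the claim.
The set $B=A_{j+1}(t^*+1)$ has fewer than $m/4$ elements.
For $v\in A_{j+1}(t^*)$, let $t_v\ge t^*$ be the largest $t$ with $v\in A_{j+1}(t)$.
Then $v$ has more than $m/4$ $j$-partners $x\notin B$ after $t_v$.
If $t'>t_v$ is a witness for such an $x$, then neither $v$ nor $x$ lies in $A_{j+1}(t')$.
So $t'$ has level $j$.
There are at least $m/4$ choices of $v$, and each position is counted for at most two of them.
This gives $m^2/32$ positions.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $n\ge4$, there is a set $\T$ of trees on $n$ leaves with
\[
\hor(\T)=O(n\log n\cdot\alpha(n))\qquad\text{and}\qquad\hcp(\T)\ge n^3/64-O(n^2).
\]
\end{theorem}
\begin{proof}
Let $X=Y\cup\{u,v\}$ with $|Y|=n-2$.
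Let $\T$ consist of all trees that join a caterpillar on $Y$ to the cherry $\{u,v\}$.
Then $\tau(\T)=1$, and $h(\T)=O(n\log n)$ by \citet{BS18}.
Theorem~\ref{thm:none} gives the first bound.
No leaf of $Y$ can form a cherry with $u$ or $v$ until the caterpillar has been reduced to one leaf.
So a CPS that reduces $\T$ also reduces every caterpillar on $Y$, and Lemma~\ref{lem:caterpillar} gives the second bound.
\end{proof}

\subsection{Reduction cannot do worse}

For the matching upper bound, we order the leaves and let the larger leaf of each cherry survive.
The resulting words are the lineage taxon strings of \citet{ZACW23}.
We bound their common supersequences by using an optimal network to choose the order.

\begin{theorem}\label{thm:upper}
For every set $\T$ of trees, we have $\hcp(\T)=O(h(\T)^3)$.
\end{theorem}
\begin{proof}
Let $N$ display $\T$ with $r=h(\T)$ reticulations.
The case $r=0$ is clear, so let $r\ge1$.
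We use the notation of Section~\ref{sec:programofnetwork}.
Order the leaves so that $x\prec y$ whenever $t_x$ is strictly below $t_y$.
If a node $u$ lies on $P_y$, then $y$ is the largest leaf below $u$.
Indeed, a path from $u$ to another leaf $x$ must enter $P_x$ at $t_x$.

Fix $T\in\T$ with an embedding in $N$, and label each node of $T$ by the largest leaf below it.
Each tree node with label $y$ has one child with a label $x\prec y$.
Let $w_T(y)$ be the word formed by these labels $x$, from the bottom up.
Each leaf except the largest occurs exactly once in all these words together.

A leaf $x$ that is not loose occurs at the sure node above $t_x$, in every tree $T$.
So all letters that do not come from sure nodes are loose leaves.
A node of $T$ with label $y$ is embedded on $P_y$ or above it, and the latter can happen only if $y$ is loose.
Let $\ell(y)$ be a list of the loose leaves that are smaller than $y$.
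Define a word $w(y)$ by going up along the tree nodes of $P_y$.
At a sure node with unselected child $t_x$, write $x$, and at any other tree node, write $\ell(y)$.
If $y$ is loose, append $r+1$ copies of $\ell(y)$.
Then $w_T(y)$ is a subsequence of $w(y)$ for every $T\in\T$.
By~\eqref{eq:unsure}, the words $w(y)$ have total length at most $n+2r(r+1)+(r+1)^3$.

Let $S$ list, for each $y$ in increasing order, the pairs $(x,y)$ with $x$ running through $w(y)$.
Each leaf except the largest is a letter in the word of a larger leaf, so $S$ is a CPS.
Every pick deletes the smaller leaf of a cherry, so each remaining leaf is the label of the subtree that it replaces.
By induction on $y$, all tree nodes of $T$ with label at most $y$ have disappeared once the pairs for $y$ have been picked.
Hence $S$ reduces $T$.
\end{proof}

The sequence in this proof is even a tree-child sequence, as no first coordinate occurs later as a second coordinate.
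Since $h\le\hor$, Theorems~\ref{thm:lower} and~\ref{thm:upper} show that $3$ is the best possible exponent in a bound for $\hcp$, whether in terms of $h$ or of $\hor$.

\section{Discussion}\label{sec:discussion}

We have compared three ways of explaining a set of trees.
Orchard networks are almost as economical as general networks, once a single extra lineage or a common cherry is available.
Otherwise, they pay for a first cherry of every tree, and this can make the number of reticulations quadratic, up to logarithmic factors.
Sequences that reduce the trees can make it cubic, up to logarithmic factors, even when there is a common cherry.
So the questions of \citet{JM21} have the following answers.
A shortest CPS that reduces the trees need not give a best orchard network.
Its value $\hcp$ places $h$ between $\Omega(\hcp^{1/3})$ and $\hcp$, and neither exponent can be improved.

We have not been able to remove the factor $\alpha$.
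It enters only through (F3), in the routing of wires that skip many windows.

\begin{conjecture}
For every network with $r$ reticulations, there is an orchard network with one extra leaf and $O(r)$ reticulations that displays all of its trees.
\end{conjecture}

By the proof of Theorem~\ref{thm:none}, this would give $\hor=\Theta(h+\tau)$ whenever $h\geq1$.
The constants in our construction are very large, and the networks it produces are not meant as biological hypotheses.
It would be useful to know the best constant even for networks with at most $n$ reticulations.

Our results also suggest where heuristics can gain.
By Lemma~\ref{lem:translate}, $\hor$ is exactly the least weight of a program on $X$ that builds the trees.
The proof of Lemma~\ref{lem:caterpillar} rests on the fact that a reduced subtree is always represented by one of its own leaves.
Programs escape this bound by moving subtrees into vacated registers.
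The tree expansion step of \citet{BIJS23} is a restricted move of this kind, and our lower bound does not cover it.
It would be interesting to see how much a freer use of such moves saves on real data.

\end{document}
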